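\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\K{\mathcal K}
\def\G{\mathcal G}
\def\W{\mathcal W}
\def\vol{\operatorname{vol}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\step#1{\smallskip\noindent{\bf #1}}

\title[Hulls of nonisotropic balls]{On hulls of nonisotropic balls in CR manifolds of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial hulls, Carnot--Carath\'eodory balls, Analytic discs, Boundary values of CR functions.}
\subjclass[2020]{Primary: 32V10. Secondary: 32A35, 32A40, 32E20, 32V25, 32V35}

\begin{document}

\begin{abstract}
Let $M\subset\C^N$ be a smooth generic submanifold of finite type, of CR dimension $m$ and of arbitrary codimension. We determine the size of the polynomial hull of a Carnot--Carath\'eodory ball $B(p,\delta)\subset M$, uniformly in $p$ and $\delta$. Up to a polynomial automorphism, the hull lies between a wedge and a box of fixed sizes, and its volume is comparable to $|B(p,\delta)|^2/\delta^{2m}$. Each of its interior points has a bounded positive reproducing kernel on $M$, with a scale-invariant estimate. Results of this kind were known for hypersurfaces, for manifolds of type two and for special models. As applications, we obtain a Fatou theorem and Hardy space estimates for integrable CR functions.
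\end{abstract}

\maketitle

\section{Introduction and statement of results}

By Tumanov's theorem [Tu], the polynomial hull of any neighborhood of a minimal point in a generic submanifold contains a wedge. The theorem does not say how large this wedge is. Boundary function theory requires such information at every point and at every scale, and we supply it here for all manifolds of finite type.

We begin with the definitions, referring to [BER] for background. Let $M\subset\C^N$ be a $\mathcal C^\infty$-smooth generic submanifold of CR dimension $m\geq1$ and codimension $d\geq1$. Thus $N=m+d$ and $n:=\dim M=2m+d$. It is of {\it finite type} at $p_0$ if the sections of $T^cM$ and their iterated brackets span $T_{p_0}M$. The {\it nonisotropic ball} $B(p,\delta)$ consists of the points joined to $p$ by a piecewise smooth curve tangent to $T^cM$ and of length $<\delta$. We write $\sigma$ for the surface measure of $M$ and $|B|:=\sigma(B)$. We denote by $H(p,\delta)$ the polynomial hull of the closure of $B(p,\delta)$.

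A {\it Jensen measure} for $q\in\C^N$ is a compactly supported probability measure $\mu$ such that $\psi(q)\leq\int\psi\,d\mu$ for all plurisubharmonic functions $\psi$ on $\C^N$. Such a measure reproduces the value at $q$ of every entire function.

We use coordinates $(z,w=u+iv)\in\C^m\times\C^d$ and put $x:=(z,u)\in\R^n$. Let $D$ be the box $\{|x|<1,\ |v|<1\}$. For an $\R^d$-valued function $h$ on the closed unit ball of $\R^n$, let $M_h$ be the graph $\{v=h(x),\ |x|<1\}$. Given a unit vector $a\in\R^d$ and $r>0$, we consider the {\it wedge}
\begin{equation}\label{wedge}
\W(h,a,r):=\{(z,u+ih(x)+i\eps y):\ |x|\leq r,\ 0<\eps\leq r,\ |y-a|\leq r\}.
\end{equation}
We shall prove the following.

\begin{thm}\label{main}
Suppose that $M$ is of finite type at $p_0$. Then there are a neighborhood $V$ of $p_0$ in $M$, constants $\delta_0,c,C>0$ and a $\mathcal C^\infty$-compact family $\K$ of graphing functions with the following property. For all $p\in V$ and $0<\delta\leq\delta_0$, there is a polynomial automorphism $\Phi$ of $\C^N$ such that $\Phi(0)=p$, such that $\Phi^{-1}(M)\cap D=M_h$ with $h\in\K$, and such that:
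\begin{itemize}
\item[{\bf (i)}] For some unit vector $a\in\R^d$,
$$\Phi(\W(h,a,c))\subset H(p,\delta)\subset\Phi(D).$$
\item[{\bf (ii)}] The Lebesgue measure of the hull satisfies
$$c\,\frac{|B(p,\delta)|^2}{\delta^{2m}}\leq\vol H(p,\delta)\leq C\,\frac{|B(p,\delta)|^2}{\delta^{2m}}.$$
\item[{\bf (iii)}] For $\eps>0$, let $H_\eps(p,\delta)$ be the set of points $\Phi(\xi)$ such that the Euclidean ball of center $\xi$ and radius $\eps$ lies in $\Phi^{-1}(H(p,\delta))$. Every $q\in H_\eps(p,\delta)$ has a Jensen measure $P_q\,d\sigma$ with
$$0\leq P_q\leq\frac{C\,\eps^{-n}}{|B(p,\delta)|},\qquad P_q=0\ \text{ outside }B(p,C\delta).$$
\end{itemize}
\end{thm}

The sets $H_\eps(p,\delta)$ exhaust the interior of the hull. By {\bf (i)}, they are nonempty as soon as $\eps$ is below a threshold independent of $p$ and $\delta$. They also have a description which does not mention $\Phi$ ({\it see} the end of Section~4).

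The role of the nonisotropic balls in boundary behaviour was brought out by Nagel, Stein and Wainger [NSW1,2]. For hypersurfaces of finite type, Boggess, Dwilewicz and Nagel [BDN] bounded the thickness of the hull of such a ball from below, and proved a maximal estimate for plurisubharmonic functions. In higher codimension, Boggess and Nagel [BN] constructed positive reproducing kernels when the type is two. Boggess, Glenn and Nagel [BGN] treated rigid model manifolds of CR dimension one. Boggess studied quadrics [Bo2], and the local hull at a point whose H\"ormander numbers are all equal [Bo1]. To our knowledge, the problem has remained open for general manifolds of higher type and codimension $d\geq2$. Theorem~\ref{main} settles it without any assumption of convexity, rigidity or constancy of the type.

The main point is uniformity. For one fixed center, {\bf (i)} can be deduced from [Tu] and the normal form of Bloom and Graham [BG], but the constants obtained in this way degenerate where the type jumps. For instance, on $\{v_1=|z|^2,\ v_2=|z|^4\}\subset\C^3$, the H\"ormander numbers are $(2,4)$ where $z=0$ and $(2,3)$ elsewhere. Here $|B(p,\delta)|\asymp\delta^7(|z(p)|+\delta)$ by [NSW2], and {\bf (ii)} shows that the hull has volume $\asymp\delta^{12}(|z(p)|+\delta)^2$.

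Uniformity is also what maximal functions require, and our first application is a Fatou theorem. For bounded holomorphic functions in a wedge, admissible limits in parabolic regions were obtained by Forstneri\v c [F]. The regions below follow the geometry of $M$ to all orders. We fix a small neighborhood $V'$ of $p_0$ in $M$, and shrink $V$ and $\delta_0$ accordingly.

\begin{thm}\label{fatou}
Every locally integrable CR function $f$ on $M$ has a holomorphic extension $F$ to the union of the interiors of the sets $H(p,\delta)$, given by $F(q)=\int fP_q\,d\sigma$. For almost every $p\in V$ and every $\eps>0$,
$$\sup_{q\in H_\eps(p,\delta)}|F(q)-f(p)|\longrightarrow0\qquad\text{as }\delta\to0.$$
For $0<t\leq\infty$, the maximal function $p\mapsto\sup_{\delta\leq\delta_0}\sup_{H_\eps(p,\delta)}|F|$ has a majorant whose norm in $L^t(V)$ is at most $C_{t,\eps}\|f\|_{L^t(V')}$.
\end{thm}

The second application is a scale-invariant estimate of F.~and M.~Riesz type. Let $X_1,\dots,X_{2m}$ be a smooth frame of $T^cM$ near $p_0$.

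\begin{thm}\label{hardy}
For $0<s\leq1$ there are an integer $L$ and a constant $C_s$ with the following property. Let $p\in V$ and $0<\delta\leq\delta_0$. Let $\phi$ be a smooth function supported in $B(p,\delta)$, with $|X_{i_1}\cdots X_{i_j}\phi|\leq\delta^{-j}$ for $0\leq j\leq L$. Then every locally integrable CR function $f$ on $M$ satisfies
$$\frac1{|B(p,\delta)|}\Big|\int f\phi\,d\sigma\Big|\leq C_s\Big(\frac1{|B(p,\delta)|}\int_{B(p,C\delta)}|f|^s\,d\sigma\Big)^{1/s}.$$
Taking $s=1/2$, the supremum of the left side over $\delta$ and $\phi$ has a majorant whose norm in $L^1(V)$ is at most a constant times $\|f\|_{L^1(V')}$.
\end{thm}

In other words, the nonisotropic grand maximal function of an integrable CR function is again integrable.

The proof of Theorem~\ref{main} has two ingredients. The first is a {\it holomorphic} rescaling of $M$ at every point and every scale, stated in Section~2 as Main Lemma~\ref{ml}. The second is a family of analytic discs whose interior points fill a wedge while their boundaries sweep out an open part of $M$ (Section~3). Section~4 combines the two, and Sections~5 and~6 prove the Main Lemma. The applications are derived in Section~7.

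\section{Localization}

After an affine change of coordinates, $p_0=0$, and $M$ is near $p_0$ the graph of a function whose differential vanishes at $0$. This changes lengths and volumes by bounded factors only.

Consider any graph $v=h(x)$ on which $I+ih_u$ is invertible. The $z$-projection maps its complex tangent spaces bijectively onto $\C^m$. From now on, $X_1,\dots,X_{2m}$ denote the complex tangential vector fields which project to $\partial/\partial\Re z_j$ and $\partial/\partial\Im z_j$. Their coefficients are rational functions of $dh$. We also use the form
$$\Theta:=dz_1\wedge\dots\wedge dz_m\wedge d\bar z_1\wedge\dots\wedge d\bar z_m\wedge dw_1\wedge\dots\wedge dw_d.$$
On the graph, $|\Theta|=2^m|\det(I+ih_u)|\,dx$.

Call a polynomial automorphism $\Phi$ {\it admissible of ratio} $\eta>0$ if its $z$-component is $z_0+\eta z$ for some $z_0\in\C^m$. Its complex Jacobian $\det\Phi'$ is constant, and we put $J(\Phi):=\eta^m|\det\Phi'|$. If $\Phi$ maps one graph into another, then
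\begin{equation}\label{rules}
\Phi_*X_j=\eta X_j,\qquad|\Phi^*\Theta|=J(\Phi)\,|\Theta|.
\end{equation}
Moreover, $\Phi$ multiplies Lebesgue measure in $\C^N$ by $J(\Phi)^2/\eta^{2m}$. Ratios and the numbers $J$ multiply under composition.

We say that $h$ is {\it normalized} if $h(0)=0$, $dh(0)=0$, and both $|h|$ and $\|dh\|$ are at most $1/10$ on the closed unit ball.

\begin{mainlem}\label{ml}
Let $\mathcal O$ be a neighborhood of $p_0$ in $\C^N$. There exist a neighborhood $V$ of $p_0$ in $M$, a number $\varrho_0>0$ and a $\mathcal C^\infty$-compact family $\K$ of normalized functions such that:
\begin{itemize}
\item[{\bf (1)}] For every $h\in\K$, the graph $M_h$ is of finite type at $0$.
\item[{\bf (2)}] For all $p\in V$ and $0<\varrho\leq\varrho_0$, there is an admissible $\Phi$ of ratio $\varrho$ with $\Phi(0)=p$, $\Phi(D)\subset\mathcal O$ and $\Phi^{-1}(M)\cap D=M_h$ for some $h\in\K$.
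\end{itemize}
\end{mainlem}

Let us comment on this statement. The scaling maps of [NSW2] are built from flows of real vector fields. They normalize the abstract CR structure but say nothing about the embedding, whereas hulls depend on the embedding. Holomorphic scaling maps for complex and elliptic structures are due to Street [St], but CR structures of positive codimension are not elliptic. Our maps will be long compositions of automorphisms taken from a finite list, so their degree is not controlled.

We postpone the proof to Sections~5 and~6 and record a first consequence. For $h\in\K$, let $B_h(t)$ be the set of endpoints of complex tangential curves in $M_h$ which start at $0$ and whose $z$-projection has length $<t$. Put $M_h(r):=M_h\cap\{|x|\leq r\}$.

\begin{lem}\label{chow}
For $0<t\leq1/4$ there is $r(t)>0$ such that, for all $h\in\K$,
$$M_h(r(t))\subset B_h(t)\subset M_h(2t).$$
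\end{lem}

\begin{proof}
Since $\|dh\|\leq1/10$, complex tangential vectors satisfy $|\dot x|\leq2|\dot z|$. This gives the second inclusion.

For the first, fix $h\in\K$. By the usual proof of Chow's theorem [K], some composition of flows $\theta\mapsto e^{\theta_nX_{i_n}}\cdots e^{\theta_1X_{i_1}}(0)$ has rank $n$ at an arbitrarily small point $\theta^0\in\R^n$. Follow it by the inverse of $e^{\theta_n^0X_{i_n}}\cdots e^{\theta_1^0X_{i_1}}$. We get a local diffeomorphism which sends $\theta^0$ to $0$ and takes its values in $B_h(t)$. It varies continuously in $\mathcal C^1$-norm with $h$. Hence its image contains a fixed neighborhood of $0$ for all nearby graphs, and we conclude by the compactness of $\K$.
\end{proof}

\section{Analytic discs}

Let $\Delta$ be the unit disc and fix $0<\alpha<1$. A small disc $A=(Z,W)$ of class $\mathcal C^{1,\alpha}$ attached to $M_h$ is determined by its component $Z$ and by the number $u=\Re W(1)$. Indeed, $Y:=\Re W|_{\partial\Delta}$ solves Bishop's equation
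\begin{equation}\label{bishop}
Y=u-T_1[h(Z,Y)],
\end{equation}
where $T_1$ is the conjugation operator normalized to vanish at $\zeta=1$. As $dh(0)=0$, the linearization of \eqref{bishop} at a small disc is close to the identity. By the implicit function theorem, $Y\in\mathcal C^{1,\alpha}$ is a continuously differentiable function of $(Z,u)$. This function and its differential depend continuously on $h\in\mathcal C^\infty$.

We use Tumanov's theorem in the following form ([Tu]; {\it see} also [BRT] and [BER, Chapter~VIII]). It applies at points of finite type, since these are minimal.

\smallskip
{\it Let $M_h$ be smooth and minimal at $0$, with $h(0)=0$ and $dh(0)=0$. Among the discs attached to $M_h$ with $A(1)=0$, there are discs of arbitrarily small $\mathcal C^{1,\alpha}$-norm at which the map $A\mapsto\Im W'(1)\in\R^d$ is a submersion.}

\smallskip
These are the discs of defect zero. Following an idea used in [BDN] and [BN], we produce kernels by averaging harmonic measure over a family of discs. We identify $M_h$ with the unit ball of $\R^n$ through the projection $\pi(z,w):=(z,u)$.

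\begin{lem}\label{discs}
For $0<\tau<1$ there are constants $r,C>0$ with the following property. For every $h\in\K$ there is a unit vector $a\in\R^d$ such that each point of $\W(h,a,r)$, written as in \eqref{wedge}, has a Jensen measure $\mu$ carried by $M_h(\tau)$ with $\mu\leq C\eps^{-n}dx$.
\end{lem}

\begin{proof}
By compactness, it suffices to treat the functions $h$ close to a given $h_0\in\K$.

\step{Step 1: The family of discs.} Let $Z^0$ be the $z$-component of a very small disc attached to $M_{h_0}$, given by Tumanov's theorem. Choose holomorphic $Z^1,\dots,Z^d$ of class $\mathcal C^{1,\alpha}$, vanishing at $1$, along which the differential of $\Im W'(1)$ is invertible. For $x=(z,u)$ and $t\in\R^d$ near $0$, let $A_{x,t}$ be the disc attached to $M_h$ with
$$Z=z+Z^0+t_1Z^1+\dots+t_dZ^d,\qquad\Re W(1)=u.$$
Put $b:=-\Im W'(1)$, computed for $h=h_0$ and $(x,t)=0$. Moving $Z^0$ slightly within this family, we may assume $b\neq0$.

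Differentiate \eqref{bishop} with respect to $x$, and use that $dh(Z,Y)$ is small in $\mathcal C^{1,\alpha}$-norm. We obtain, on a small convex neighborhood $\mathcal P$ of $(x,t)=0$ and for $h$ near $h_0$:
\begin{itemize}
\item[{\bf (a)}] All the boundaries $A_{x,t}(\partial\Delta)$ lie in $M_h(\tau)$.
\item[{\bf (b)}] For fixed $t$ and $\zeta\in\partial\Delta$, the differential of $x\mapsto\pi A_{x,t}(\zeta)$ is within $1/2$ of the identity. So this map is injective, with Jacobian $\geq2^{-n}$.
\end{itemize}

\step{Step 2: Filling the wedge.} Put $\rho:=v-h(x)$ and
$$\Gamma_\eps(x,t):=\big(\pi A_{x,t}(1-\eps),\ \eps^{-1}\rho(A_{x,t}(1-\eps))\big)\in\R^n\times\R^d.$$
The second component equals $-\int_0^1(\rho\circ A_{x,t})'(1-\theta\eps)\,d\theta$, the derivative being taken along the real axis. Hence $\Gamma_\eps$ and its differential in $(x,t)$ are continuous in $(x,t,\eps,h)$ up to $\eps=0$. For $h=h_0$ and $\eps=0$, the first component is $x$, the value at the origin is $(0,b)$, and the differential there is invertible.

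We apply the inverse function theorem with parameters. After shrinking $\mathcal P$, there is $0<r<1$ such that the following holds for $0\leq\eps\leq r$ and $h$ near $h_0$. The map $\Gamma_\eps$ is a diffeomorphism on $\mathcal P$, its Jacobian is uniformly bounded, and its image contains $\{|x|\leq2r,\ |y-b|\leq2r\}$.

Set $N_\eps(x,y):=(z,u+ih(x)+i\eps y)$. This map has Jacobian $\eps^d$, and
$$E(x,t):=A_{x,t}(1-\eps)=N_\eps(\Gamma_\eps(x,t)).$$

\step{Step 3: Averaging.} Let $\xi=N_\eps(x,y)$ with $|x|\leq r$, $|y-b|\leq r$ and $0<\eps\leq r$. Since $\|dh\|\leq1/10$, the Euclidean ball $\beta$ of center $\xi$ and radius $r\eps/2$ lies in $E(\mathcal P)$. Let $\gamma$ be the pull-back by $E$ of the normalized Lebesgue measure of $\beta$. It is a probability measure on $\mathcal P$ of density at most $C\eps^{d-2N}=C\eps^{-n}$.

Let $\omega$ be the harmonic measure of $\Delta$ at $1-\eps$. For plurisubharmonic $\psi$, the submean inequality on $\beta$ and then on each disc gives
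$$\psi(\xi)\leq\int\psi\circ E\,d\gamma\leq\iint\psi(A_{x,t}(\zeta))\,d\omega(\zeta)\,d\gamma(x,t).$$
So the image $\mu$ of $\omega\otimes\gamma$ under $(\zeta,x,t)\mapsto A_{x,t}(\zeta)$ is a Jensen measure for $\xi$. By {\bf (a)}, it is carried by $M_h(\tau)$. Integrating first in $x$ and using {\bf (b)}, we find $\mu\leq C\eps^{-n}dx$. Finally, we put $a:=b/|b|$, replace $(\eps,y)$ by $(|b|\eps,y/|b|)$, and adjust $r$ and $C$.
\end{proof}

To pass from the wedge to the whole interior of the hull, we need a duality argument.

\begin{lem}\label{dual}
Let $\mathcal M$ be a convex, weakly closed set of probability measures on a compact subset of $\C^N$. If every point of a compact set $S$ has a Jensen measure in $\mathcal M$, then so does every point $\xi$ of its polynomial hull $\widehat S$.
\end{lem}

\begin{proof}
The polynomial hull coincides with the plurisubharmonic hull [H, Theorem~4.3.4]. So for continuous plurisubharmonic $\psi$,
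\begin{equation}\label{sup}
\psi(\xi)\leq\max_S\psi\leq\max_{\mu\in\mathcal M}\int\psi\,d\mu.
\end{equation}
Take finitely many such functions $\psi_i$. The vectors $(\int\psi_i\,d\mu-\psi_i(\xi))_i$, $\mu\in\mathcal M$, form a compact convex set. If it missed the closed positive orthant, a separating linear form would yield a nonnegative combination of the $\psi_i$ violating \eqref{sup}. Thus some $\mu\in\mathcal M$ satisfies Jensen's inequality for all these $\psi_i$.

By compactness of $\mathcal M$, one measure satisfies it for all continuous $\psi$. The general case follows by decreasing regularization.
\end{proof}

\section{Proof of Theorem~\ref{main}, part I}

Here we prove Theorem~\ref{main}, assuming Main Lemma~\ref{ml}. Choose $\mathcal O$ so small that $M\cap\mathcal O$ is a graph on which, for some $c_0\geq1$,
$$c_0^{-1}|\Theta|\leq\sigma\leq c_0|\Theta|,$$
and on which the length of a complex tangential curve agrees with that of its $z$-projection up to the factor $c_0$. Let $\Phi$ and $h$ be given by the Main Lemma for a point $p$ and a ratio $\varrho$. By Lemma~\ref{chow}, curves issuing from $0$ with $z$-length $<1/4$ stay in $M_h(1/2)$. Therefore
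\begin{equation}\label{balls}
B(p,t\varrho/c_0)\subset\Phi(B_h(t))\subset B(p,c_0t\varrho)\qquad(0<t\leq1/4).
\end{equation}
All constants below are independent of $p$ and $\delta$.

\step{Step 1: Choice of the scale.} Put $\tau_0:=r(1/4)$, and let $r_0\leq1/2$ be the radius given by Lemma~\ref{discs} for $\tau=\tau_0$. Decreasing $r_0$, we may assume that the brackets of the $X_j$ up to some fixed length span the tangent spaces over $\{|x|\leq r_0\}$, for all $h\in\K$.

Given a small $\delta$, we take $\varrho:=4c_0\delta/r_0$. Let $S$ be the closure of $\Phi^{-1}(B(p,\delta))$. By \eqref{balls} and Lemma~\ref{chow}, there is $\tau_1>0$ such that
\begin{equation}\label{sandwich}
M_h(\tau_1)\subset S\subset M_h(r_0/2),\qquad\Phi(M_h(\tau_0))\subset B(p,C\delta).
\end{equation}
In the same way, $\Phi^{-1}(B(p,\delta/2))$ contains a piece of $M_h$ of fixed size. By \eqref{rules}, it follows that
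\begin{equation}\label{measure}
|B(p,\delta/2)|\asymp|B(p,\delta)|\asymp J(\Phi),\qquad\Phi^*\sigma\asymp J(\Phi)\,dx\ \text{ on }M_h.
\end{equation}
In particular, we recover the doubling property of [NSW2].

\step{Step 2: The size of the hull.} As $\Phi$ is a polynomial automorphism, $H(p,\delta)=\Phi(\widehat S)$. The box $D$ is convex and contains $S$, so $\widehat S\subset D$. Now apply Lemma~\ref{discs} with $\tau=\tau_1$. It gives a wedge $\W(h,a,c)$ all of whose points have Jensen measures carried by $S$. This wedge lies in $\widehat S$, which proves {\bf (i)}.

Consequently $\vol\widehat S\asymp1$, and $\vol H(p,\delta)\asymp J(\Phi)^2/\varrho^{2m}$. Together with \eqref{measure}, this proves {\bf (ii)}.

\step{Step 3: The kernels.} Let now $a$ be the vector given by Lemma~\ref{discs} for $\tau=\tau_0$. Suppose that the ball of center $\xi$ and radius $\eps$ lies in $\widehat S$. Then $\eps\leq1$. Put $\eps':=r_0\eps/2$ and $e:=(0,i\eps'a)$. As $\xi-e\in\widehat S$, the point $\xi$ belongs to the hull of the translate $S+e$.

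By \eqref{sandwich}, this translate consists of points of $\W(h,a,r_0)$ with parameters $\eps'$ and $y=a$. Each of them has a Jensen measure in the convex, weakly closed set of probability measures $\mu\leq C(\eps')^{-n}dx$ on $M_h(\tau_0)$. By Lemma~\ref{dual}, so does $\xi$. The image of its measure under $\Phi$ is a Jensen measure for $\Phi(\xi)$, and \eqref{sandwich} and \eqref{measure} give {\bf (iii)}. Theorem~\ref{main} now rests only on the Main Lemma.

\smallskip\noindent
{\it Remark.} Let $\Omega$ be the interior of $H(p,\delta)$, let $K_\Omega$ be its Bergman kernel on the diagonal, and put $\kappa:=K_\Omega\cdot\vol\Omega$. This function is unchanged by automorphisms with constant Jacobian. So we may compute it on the interior $\Omega'$ of $\widehat S$. If $\xi\in\Omega'$ is at distance $\eps$ from the boundary, then
$$c\,\eps^{-2}\leq\kappa(\Phi(\xi))\leq C\eps^{-2N}.$$
The upper bound is the submean inequality. For the lower one, cut $\Omega'$ by the complex line through $\xi$ and a nearest boundary point. The components of the slice are simply connected: a closed curve in the slice has all its small translates in $\widehat S$, hence so does the region it encloses. Koebe's theorem bounds the kernel of the slice from below by $(16\pi\eps^2)^{-1}$, and the Ohsawa--Takegoshi theorem [OT] transfers this bound to the pseudoconvex set $\Omega'$. Thus the sets $H_\eps(p,\delta)$ may be replaced everywhere by the intrinsic sublevel sets of $\kappa$.

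\section{Weighted models}

This section and the next one do not use Sections~3 and~4.

For a word $I=(i_1,\dots,i_\ell)$, let $X_I$ be the iterated bracket of $X_{i_1},\dots,X_{i_\ell}$. For an $n$-tuple of words $\mathbf I$, let $|\mathbf I|$ be the sum of their lengths, and let $\Theta(X_{\mathbf I})$ be the value of $\Theta$ on the corresponding $n$ brackets. Since $M$ is of finite type at $p_0$, we can fix an integer $Q$ such that $\Theta(X_{\mathbf I})(p_0)\neq0$ for some $\mathbf I$ with $|\mathbf I|\leq Q$. Necessarily $Q\geq2m+2d$.

For $h$ of class $\mathcal C^{Q,1}$ on the closed unit ball, let $\|h\|$ be the largest essential supremum of $\|d^jh\|$ for $0\leq j\leq Q+1$. The set
$$\G:=\{h:\ h(0)=0,\ dh(0)=0,\ \|h\|\leq1/10\}$$
is compact in the $\mathcal C^Q$-topology. On it, we consider the continuous function
$$\Lambda(h):=\sum_{|\mathbf I|\leq Q}|\Theta(X_{\mathbf I})(0)|.$$
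Suppose that $\Phi$ is admissible of ratio $\eta\leq1$, fixes $0$ and maps $M_{h'}$ into $M_h$. By \eqref{rules}, the term of index $\mathbf I$ in $\Lambda(h')$ is $\eta^{|\mathbf I|}/J(\Phi)$ times the same term in $\Lambda(h)$. Hence
\begin{equation}\label{gain}
\Lambda(h')\geq\frac{\eta^Q}{J(\Phi)}\,\Lambda(h).
\end{equation}

Give $z$ the weight $1$ and $w_l$ an integer weight $\mu_l\geq2$. Set
$$S_\eta(z,w):=(\eta z,\eta^{\mu_1}w_1,\dots,\eta^{\mu_d}w_d),\qquad\nu:=2m+\mu_1+\dots+\mu_d,$$
so that $J(S_\eta)=\eta^\nu$. Let $\Psi$ be a polynomial automorphism of the form
\begin{equation}\label{form}
\Psi(z,w)=(z,\psi(z,w)),\qquad\psi=Aw+O(|z|^2+|w|^2),\quad A\in GL(d,\R).
\end{equation}
For $h\in\G$, the set $\Psi^{-1}(M_h)$ is near $0$ a graph $v=g(x)$ with $dg(0)=0$.

We say that the pair $(\Psi,\mu)$ is {\it adapted} to $h$ if $\nu\leq Q+1$ and if, for each $l$, the Taylor polynomial of order $Q$ of $g_l$ has no monomial of weight $<\mu_l$. Note that $\mu_l\leq Q$. The part $P_l$ of weight $\mu_l$ is then the limit of $\eta^{-\mu_l}g_l\circ S_\eta$ as $\eta\to0$. It has no linear term, so it involves only variables of weight $<\mu_l$. We call $P=(P_1,\dots,P_d)$, or its graph $G$, the {\it model}.

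The next lemma is a truncated version of the normal form of [BG]. We prove it because we need the precise form of $\Psi$, and because $M_h$ may be of infinite type.

\begin{lem}\label{model}
Every $h\in\G$ has an adapted pair whose model satisfies $\|P\|\leq1/20$, and for which either $\nu=Q+1$ or $\Lambda(P)>0$.
\end{lem}

\begin{proof}
The identity map with all weights equal to $2$ is an adapted pair. Choose an adapted pair with $\nu$ maximal.

We may compose $\Psi$ with any automorphism of the form \eqref{form} which commutes with the dilations $S_\eta$. Indeed, the new rescaled graphs converge near $0$ to the transform of $G$. So the pair stays adapted, and this transform is its model.

Suppose that $\nu\leq Q$. We claim that $G$ is of finite type at $0$. Assume the contrary. For $s\geq1$, let $G_s$ be the manifold defined, in the space of the variables of weight $\leq s$, by the equations $v_l=P_l$ with $\mu_l\leq s$. Thus $G_1=\C^m$. The projections between these manifolds preserve the fields $X_j$. Let $s\geq2$ be the least integer for which $G_s$ is not of finite type at $0$.

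By homogeneity, each vector $X_I(0)$ lies in a single weight space. Since $G_{s-1}$ is of finite type, the brackets on $G_s$ span all directions of weight $<s$ at $0$. So they are annihilated by a nonzero real linear form in the $u_l$ of weight $s$. After a real linear change of the $w_l$ of weight $s$, this form is one of the coordinates, say $u_l$.

Let $G'$ be obtained from $G_{s-1}$ by adding the variable $w_l$ and the equation $v_l=P_l$. On $G'$, the brackets span exactly the hyperplane $\{u_l=0\}$ at $0$. By Nagano's theorem [N], there is a real analytic hypersurface $\Sigma\subset G'$ through $0$ to which all the $X_j$ are tangent, and which has this hyperplane as tangent space at $0$. The projection $\Sigma\to G_{s-1}$ is a local diffeomorphism preserving the $X_j$. Hence $w_l|_\Sigma$ becomes a real analytic CR function on $G_{s-1}$, and so it is the restriction of a holomorphic germ $R$. Taking imaginary parts,
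$$\Im R=P_l\quad\text{on }G_{s-1}.$$

As $G_{s-1}$ is invariant under the dilations, we may replace $R$ by its homogeneous part of weight $s$. This is a polynomial in variables of weight $<s$, without linear terms. The shear $w_l\mapsto w_l-R$ is then of the form \eqref{form}, commutes with the $S_\eta$, and turns $P_l$ into $0$. We can now raise $\mu_l$ by one, since this lowers the weight of no monomial. This contradicts the maximality of $\nu$ and proves the claim.

Thus $\Theta(X_{\mathbf I})(0)\neq0$ on $G$ for some $\mathbf I$. Applying \eqref{rules} to $S_\eta:G\to G$ gives $|\mathbf I|=\nu\leq Q$. So $\Lambda(P)>0$.

It remains to make $P$ small, in either case. Composing $\Psi$ with $w_l\mapsto c_lw_l$ replaces $P_l$ by $c_l^{-1}P_l(z,c_1u_1,\dots,c_du_d)$. Since $P_l$ involves only variables of lower weight, we obtain $\|P\|\leq1/20$ by choosing the $c_l>0$ large, in order of increasing weight. This preserves the alternative.
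\end{proof}

\section{Proof of Theorem~\ref{main}, part II}

We now prove Main Lemma~\ref{ml}. The argument passes from one scale to the next by compactness, in the manner of the improvement of flatness arguments of regularity theory. The quantity which must not degenerate is $\Lambda$.

\step{Step 1: One rescaling, near a given graph.} Fix $h_0\in\G$, and let $\Psi$, $\mu$, $P$ be given by Lemma~\ref{model}. By the implicit function theorem, there is a fixed neighborhood of $0$ in which $\Psi^{-1}(M_h)$ is a graph $v=g_h(x)$, for all $h\in\G$. The functions $g_h$ vanish to second order at $0$ and are uniformly bounded in $\mathcal C^{Q,1}$. The $Q$-jet of $g_h$ at $0$ depends continuously on $h$.

For small $\eta$, put $\Phi:=\Psi\circ S_\eta$ and $h'_l:=\eta^{-\mu_l}g_{h,l}\circ S_\eta$. Then $\Phi$ is admissible of ratio $\eta$, and
\begin{equation}\label{onestep}
\Phi(0)=0,\qquad\Phi(D)\subset D,\qquad\Phi^{-1}(M_h)\cap D=M_{h'}.
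\end{equation}
Since $\mu_l\leq Q$, the derivatives of order $Q+1$ of $h'$ are $O(\eta)$, uniformly in $h\in\G$. For $h=h_0$, the $Q$-jet of $h'$ at $0$ differs from that of $P$ by $O(\eta)$. For fixed $\eta$, this jet depends continuously on $h$. So there is $C$ such that, for every small $\eta$,
\begin{equation}\label{close}
\|h'-P\|\leq C\eta
\end{equation}
for all $h$ in some neighborhood of $h_0$ in $\G$, which may depend on $\eta$. In particular $h'\in\G$.

We distinguish the two cases of Lemma~\ref{model}.
\begin{itemize}
\item[{\bf (a)}] If $\nu=Q+1$, then $J(\Phi)=J(\Psi)\eta^{Q+1}\leq\eta^Q$ for small $\eta$. By \eqref{gain}, $\Lambda(h')\geq\Lambda(h)$.
\item[{\bf (b)}] If $\Lambda(P)>0$, then \eqref{close} gives $\Lambda(h')\geq\Lambda(P)/2$ for small $\eta$.
\end{itemize}
This alternative is the heart of the proof. Close to a degenerate graph, the box can be compressed so strongly that $\Lambda$ does not decrease.

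\step{Step 2: Higher derivatives.} Suppose that $h\in\G$ is smooth, and write $m_j(h):=\sup\|d^jh\|$. Differentiate $j\geq2$ times the identity
$$\Im\psi(z,u+ig_h)=h\big(z,\Re\psi(z,u+ig_h)\big).$$
The derivative $d^jg_h$ occurs multiplied by a matrix with bounded inverse. The derivative $d^jh$ occurs evaluated on $j$ copies of a bounded linear map. All other terms involve derivatives of $h$ and $g_h$ of lower order.

By induction, $m_j(g_h)\leq C_0^{j+1}m_j(h)+C_j$. Here $C_0\geq1$ depends only on $\Psi$, while $C_j$ depends on $\Psi$, on $j$ and on bounds for $m_i(h)$, $i<j$. Moreover $m_j(h')\leq\eta^{j-Q}m_j(g_h)$. If $C_0^{Q+2}\eta\leq1/2$, we obtain
\begin{equation}\label{contract}
m_j(h')\leq\tfrac12\,m_j(h)+C_j\qquad\text{for all }j>Q.
\end{equation}

We fix one $\eta\leq1/2$ meeting all the requirements of Steps~1 and~2, and then the neighborhood of $h_0$. Finitely many such neighborhoods cover $\G$. This gives a finite list of admissible automorphisms, with ratios in some interval $[\eta_*,1/2]$, and a number $\lambda_1>0$, such that the following holds. For each smooth $h\in\G$, some $\Phi$ in the list satisfies \eqref{onestep} and \eqref{contract}, with $h'\in\G$ smooth and
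\begin{equation}\label{mono}
\Lambda(h')\geq\min(\Lambda(h),\lambda_1).
\end{equation}

\step{Step 3: Iteration.} For $p\in M$ near $p_0$, there are complex matrices $A_p$ and $B_p$, depending smoothly on $p$, with $A_p$ invertible and
$$T_pM=\{(z,B_pz+A_pu):\ z\in\C^m,\ u\in\R^d\}.$$
Indeed, $B_p$ describes $T^c_pM$, and the columns of $A_p$ form a real basis of $T_pM\cap\{z=0\}$. Put
$$\Phi_0(z,w):=p+\varrho_0\,(z,B_pz+A_pw).$$
We choose $\varrho_0$ small, and then $V$ small. For $p\in V$ we have $\Phi_0(D)\subset\mathcal O$ and $\Phi_0^{-1}(M)\cap D=M_{h^0}$. The functions $h^0$ belong to $\G$ and are bounded in $\mathcal C^\infty$ uniformly in $p$. By the choice of $Q$, they satisfy $\Lambda(h^0)\geq\lambda_0$ for some $\lambda_0>0$.

Composing successively on the right with automorphisms from the list, we obtain admissible maps $\Phi_k$ of ratios $\varrho_k$ and functions $h^k\in\G$ with
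$$\Phi_k(0)=p,\quad\Phi_k(D)\subset\mathcal O,\quad\Phi_k^{-1}(M)\cap D=M_{h^k},\quad\eta_*\leq\varrho_{k+1}/\varrho_k\leq1/2.$$
By \eqref{mono}, $\Lambda(h^k)\geq\lambda:=\min(\lambda_0,\lambda_1)$. By \eqref{contract} and induction on $j$, each $m_j(h^k)$ is bounded independently of $k$ and $p$.

\step{Step 4: Intermediate scales.} Given $0<\varrho\leq\varrho_0$, choose $k$ with $t:=\varrho/\varrho_k\in[\eta_*,1]$, and set $\Phi(\xi):=\Phi_k(t\xi)$. This map has ratio $\varrho$, and the corresponding graphing function is $h(x)=t^{-1}h^k(tx)$. It is normalized, and \eqref{gain} gives $\Lambda(h)\geq\eta_*^Q\lambda$.

Let $\K$ be the $\mathcal C^\infty$-closure of the set of all these functions. It is compact, and $\Lambda>0$ on it, so that all its graphs are of finite type at $0$. Main Lemma~\ref{ml} is proved, and with it Theorem~\ref{main}. \hfill$\square$

\section{Boundary behaviour of CR functions}

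We use the Baouendi--Treves approximation theorem [BT] in its $L^1$ form ([HM], [BCH, Chapter~II]). There is a neighborhood $V'$ of $p_0$ in $M$ on which every locally integrable CR function $f$ on $M$ is the $L^1$-limit of holomorphic polynomials $f_k$. We shrink $V$ and $\delta_0$ so that all the balls $B(p,C\delta)$ lie in $V'$.

Let $\mathcal Hg(p)$ be the supremum of the averages of $|g|$ over the balls $B(p,\delta)$, $\delta\leq C\delta_0$. By the doubling property \eqref{measure} and Vitali's covering lemma, $\mathcal H$ is bounded from $L^t(V')$ to $L^t(V)$ for $t>1$. For the same reason, almost every point of $V$ is a Lebesgue point of $f$ with respect to these balls.

\begin{proof}[Proof of Theorem~\ref{fatou}]
By Theorem~\ref{main}~{\bf (iii)}, the $f_k$ converge uniformly on each $H_\eps(p,\delta)$. So they converge locally uniformly, on the union of the interiors of the hulls, to a holomorphic function $F$. In the limit, $F(q)=\int fP_q\,d\sigma$. For $q\in H_\eps(p,\delta)$, this gives
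$$|F(q)-f(p)|\leq\frac{C\eps^{-n}}{|B(p,\delta)|}\int_{B(p,C\delta)}|f-f(p)|\,d\sigma,$$
which tends to $0$ with $\delta$ at every Lebesgue point $p$.

For $0<s\leq1$, the functions $|f_k|^s$ are plurisubharmonic and converge to $|f|^s$ in $L^1(V')$. Hence
$$|F(q)|^s\leq\int|f|^sP_q\,d\sigma\leq C\eps^{-n}\,\mathcal H(|f|^s)(p).$$
As in [FS], the maximal estimate follows by taking $s=\min(1,t/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hardy}]
By approximation, we may assume that $f$ is a polynomial. We may also use the frame of Section~2, since a change of frame only affects the constants. Keep the notation of Section~4, with $a$ as in Step~3 there. Let $I_s$ be the right side of the desired inequality without the factor $C_s$, and put
$$g(x,\eps):=f\circ\Phi(z,u+ih(x)+i\eps a).$$
Lemma~\ref{discs}, applied to $|f\circ\Phi|^s$, gives together with \eqref{sandwich} and \eqref{measure}
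\begin{equation}\label{growth}
|g(x,\eps)|\leq C\eps^{-n/s}I_s\qquad(|x|\leq r_0,\ 0<\eps\leq r_0).
\end{equation}

Write $\int f\phi\,d\sigma=J(\Phi)\int g(x,0)\chi(x)\,dx$. Here $\chi$ is supported in $\{|x|\leq r_0/2\}$ and is the product of $\phi\circ\Phi$ by the density of $\Phi^*\sigma/J(\Phi)$. This density is bounded in $\mathcal C^\infty$ on that set, by \eqref{rules} and by Cauchy's estimates for the bounded map $\Phi|_D$. Since $\varrho\asymp\delta$, the derivatives of $\phi\circ\Phi$ along the $X_j$ are bounded up to order $L$. Brackets of fixed length span uniformly over $\{|x|\leq r_0\}$. Hence, given an integer $\ell>n/s$, we can choose $L$ so that $\chi$ is uniformly bounded in $\mathcal C^\ell$.

As $f\circ\Phi$ is holomorphic, $\partial_\eps g=\mathcal Lg$, where $\mathcal L$ is the complex vector field in the variable $u$ with coefficient vector $i(I+ih_u)^{-1}a$. It does not depend on $\eps$. Set $\varphi(\eps):=\int g(x,\eps)\chi(x)\,dx$. Integrating by parts and using \eqref{growth},
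$$|\varphi^{(j)}(\eps)|=\Big|\int g(x,\eps)\,({}^t\mathcal L)^j\chi\,dx\Big|\leq C\eps^{-n/s}I_s\qquad(0\leq j\leq\ell).$$
Taylor's formula at $\eps=r_0$ now yields
$$|\varphi(0)|\leq CI_s\Big(1+\int_0^{r_0}\eps^{\ell-1-n/s}\,d\eps\Big)\leq C_sI_s.$$
Since $J(\Phi)\asymp|B(p,\delta)|$, this is the desired inequality. For $s=1/2$, its right side is at most a constant times $\big(\mathcal H(|f|^{1/2})(p)\big)^2$. The last assertion follows from the boundedness of $\mathcal H$ on $L^2$.
\end{proof}

\begin{thebibliography}{NSW2}

\bibitem[BCH]{BCH} S.~Berhanu, P.~D.~Cordaro and J.~Hounie, {\it An introduction to involutive structures}, Cambridge University Press, 2008.

\bibitem[BDN]{BDN} A.~Boggess, R.~Dwilewicz and A.~Nagel, {\it The hull of holomorphy of a nonisotropic ball in a real hypersurface of finite type}, Trans. Amer. Math. Soc. {\bf 323} (1991), 209--232.

\bibitem[BER]{BER} M.~S.~Baouendi, P.~Ebenfelt and L.~P.~Rothschild, {\it Real submanifolds in complex space and their mappings}, Princeton University Press, 1999.

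\bibitem[BG]{BG} T.~Bloom and I.~Graham, {\it On `type' conditions for generic real submanifolds of $\C^n$}, Invent. Math. {\bf 40} (1977), 217--243.

\bibitem[BGN]{BGN} A.~Boggess, L.~A.~Glenn and A.~Nagel, {\it Model rigid CR submanifolds of CR dimension~1}, Pacific J. Math. {\bf 184} (1998), 43--74.

\bibitem[BN]{BN} A.~Boggess and A.~Nagel, {\it Local reproducing kernels on wedge-like domains with type~2 edges}, Pacific J. Math. {\bf 167} (1995), no.~1.

\bibitem[Bo1]{Bo1} A.~Boggess, {\it The holomorphic extension of CR functions near a point of higher type}, Proc. Amer. Math. Soc. {\bf 103} (1988), 847--855.

\bibitem[Bo2]{Bo2} A.~Boggess, {\it CR extension for $L^p$ CR functions on a quadric submanifold of $\C^n$}, Pacific J. Math. {\bf 201} (2001), 1--18.

\bibitem[BRT]{BRT} M.~S.~Baouendi, L.~P.~Rothschild and J.-M.~Tr\'epreau, {\it On the geometry of analytic discs attached to real manifolds}, J. Differential Geom. {\bf 39} (1994), 379--405.

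\bibitem[BT]{BT} M.~S.~Baouendi and F.~Treves, {\it A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. {\bf 113} (1981), 387--421.

\bibitem[F]{F} F.~Forstneri\v c, {\it Admissible boundary values of bounded holomorphic functions in wedges}, Trans. Amer. Math. Soc. {\bf 332} (1992), 583--593.

\bibitem[FS]{FS} C.~Fefferman and E.~M.~Stein, {\it $H^p$ spaces of several variables}, Acta Math. {\bf 129} (1972), 137--193.

\bibitem[H]{H} L.~H\"ormander, {\it An introduction to complex analysis in several variables}, 3rd edition, North-Holland, 1990.

\bibitem[HM]{HM} J.~Hounie and P.~Malagutti, {\it On the convergence of the Baouendi--Treves approximation formula}, Comm. Partial Differential Equations {\bf 23} (1998), 1305--1347.

\bibitem[K]{K} A.~J.~Krener, {\it A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control {\bf 12} (1974), 43--52.

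\bibitem[N]{N} T.~Nagano, {\it Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan {\bf 18} (1966), 398--404.

\bibitem[NSW1]{NSW1} A.~Nagel, E.~M.~Stein and S.~Wainger, {\it Boundary behavior of functions holomorphic in domains of finite type}, Proc. Nat. Acad. Sci. U.S.A. {\bf 78} (1981), 6596--6599.

\bibitem[NSW2]{NSW2} A.~Nagel, E.~M.~Stein and S.~Wainger, {\it Balls and metrics defined by vector fields I: Basic properties}, Acta Math. {\bf 155} (1985), 103--147.

\bibitem[OT]{OT} T.~Ohsawa and K.~Takegoshi, {\it On the extension of $L^2$ holomorphic functions}, Math. Z. {\bf 195} (1987), 197--204.

\bibitem[St]{St} B.~Street, {\it Sub-Hermitian geometry and the quantitative Newlander--Nirenberg theorem}, Adv. Math. {\bf 368} (2020).

\bibitem[Tu]{Tu} A.~E.~Tumanov, {\it Extension of CR-functions into a wedge from a manifold of finite type}, Mat. Sb. {\bf 136} (1988), 128--139.

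\end{thebibliography}

\end{document}
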